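\documentclass[amsmath,amssymb,aps,onecolumn]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title{Random sequential adsorption of aligned convex shapes: Feder's law, its only exception, and the crossover for rounded squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the approach to saturation in random sequential adsorption of aligned copies of an arbitrary planar convex body $K$. We prove that the packing fraction obeys $\theta-\theta(t)=A(K)t^{-1/2}+O(t^{-1/2-c})$, with an error bound that does not depend on the shape. The amplitude $A(K)$ is continuous and vanishes exactly for parallelograms. For squares with corners rounded to a relative radius $r$, we show that $\theta-\theta(t)$ lies between constant multiples of $\log t/t+rt^{-1/2}$ and $t^{\gamma}(1/t+rt^{-1/2})$ for every $\gamma>0$, uniformly in $r$. The transition seen in simulations at positive rounding is therefore a finite-time crossover, which takes place at $t=r^{-2+o(1)}$.
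\end{abstract}

\maketitle

\section{Introduction}
In random sequential adsorption (RSA), particles arrive one at a time at random positions, and each stays forever unless it overlaps a particle already present \cite{Evans}. The packing fraction $\theta(t)$ grows to a saturated value $\theta$. For disks, Feder \cite{Feder} observed that
\begin{equation}\label{eq:fl}
\theta-\theta(t)\sim t^{-1/2}.
\end{equation}
Pomeau \cite{Pomeau} and Swendsen \cite{Swendsen} explained this by the filling of small isolated holes. For aligned squares the same reasoning gives
\begin{equation}\label{eq:log}
\theta-\theta(t)\sim \frac{\log t}{t}.
\end{equation}
Both laws agree with simulations \cite{Hinrichsen,Brosilow}, but their derivations assume that the holes are isolated and have a regular size distribution. The rigorous theory in the plane covers the existence of the saturation limit and the fluctuations around it \cite{Penrose,PY,SPY}. We know of no published proof of either law.

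Shapes between the disk and the square have been studied numerically, including superdisks \cite{Gromenko,Aleksic} and, recently, mixtures of polygons \cite{Moud}. The closest work is that of Cie\'sla, Kubala, and Abbasi Moud \cite{CKA}. Among the aligned regular polygons they simulated, only the square departed from (\ref{eq:fl}), and they left this uniqueness unexplained. For rounded squares their fitted exponent moved between the two regimes as their rounding parameter grew from $0.02$ to $0.12$. They noted that this range depends on the packing size. A related sensitivity to shape is known for particles placed on a line \cite{Baule}.

Here we decide for every aligned convex shape whether (\ref{eq:fl}) holds, and we locate the crossover. The picture of isolated holes is that of Refs.~\cite{Pomeau,Swendsen}. The contrast between small triangles and small parallelograms also appears in Poisson line tessellations \cite{Beermann,Bonnet}, and parallelograms are likewise exceptional in Helly's theorem for translates \cite{Nagy}. Our main task is to control holes made or cut by late particles. We do this by running the process for all particle sizes on one sequence of arrivals and showing that only a few different packings can result.

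\section{Model details}
Let $K$ be a compact convex set with interior points, and let $\|\cdot\|$ be the norm with unit ball $D=K-K$. Copies of $K$ placed at $x$ and $y$ overlap when $\|x-y\|<1$. The model is affine invariant. By John's theorem \cite{Schneider} we may therefore assume that $D$ contains the Euclidean unit disk and lies in the disk of radius $3$. We write $B(x,R)=x+RD$ and $B_R=B(0,R)$, and $|\cdot|$ denotes area.

The arrivals form a Poisson process $\Pi$ of unit intensity on $\mathbb R^2\times(0,\infty)$. The fate of an arrival is decided by chains of ever earlier arrivals, each overlapping the previous one. The expected number of $k$-point chains that start in a given bounded region before time $s$ is at most $(Cs)^k/k!$, so the process is well defined \cite{PY}.

We also run the process on the same $\Pi$ with exclusion distance $\lambda\in[1,2]$. Its law is that of the original process with lengths multiplied by $\lambda$ and times divided by $\lambda^2$. For a set $Y$ put
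\[
f_Y(x)=\min_{y\in Y}\|x-y\|,\qquad V^\lambda(Y)=\{x:f_Y(x)\ge\lambda\}.
\]
When $Y$ is the set of particles accepted by time $u$, we write $f_u$ and $V_u$. Thus $V_u$ is the available region. We take $\lambda=1$ unless stated otherwise. The number density is
\[
n(t)=\int_0^t\Phi(u)\,du,\qquad \Phi(u)=\Prob(0\in V_u).
\]
In dimensionless time $\theta(t)=|K|\,n(t/|K|)$, and $\theta=\lim_{t\to\infty}\theta(t)$. Since $|D|/6\le|K|\le|D|/4$ \cite{Schneider}, it suffices to study $n$.

The constants $c,C>0$, and those implied by $\lesssim$ and $O(\cdot)$, may change from line to line. They may depend on fixed exponents such as $\gamma$, but not on $K$, except in Sec.~\ref{sec:positive}. We assume that $t$ is large, and call an event \emph{negligible} if its probability is $O(t^{-p})$ for every $p$. We put $\delta=t^{-1/2}\log^2t$.

We often use Mecke's formula \cite{LP}: the expected sum of a function over distinct $k$-tuples of arrivals is the Lebesgue integral of its expectation with those $k$ points added to $\Pi$. In particular, the expected number of $k$-tuples that arrive by time $s$ with positions in a set $G$ is $s^k$ times the volume of $G$.

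A \emph{unit functional} is a linear functional of dual norm $1$. It \emph{norms} $v$ if $\ell(v)=\|v\|$. If $\ell_y$ norms $x-y$, then
\begin{equation}\label{eq:convex}
\|x+v-y\|\ge\|x-y\|+\ell_y(v)\quad\text{for all }v.
\end{equation}
We need two further elementary facts.
\begin{itemize}
\item[(G1)] A convex set that contains half of the ball $B_h$ and a point of norm $L$ has area $\gtrsim hL$.
\item[(G2)] If $\|e\|=1$, a unit functional $\ell$ is within $O(|\ell(e)|)$ of one of the two unit functionals that vanish on $e$.
\end{itemize}

\section{Results}
\subsection{Kinetics of packing growth}
\begin{theorem}\label{th:feder}
There are absolute constants $c,C>0$ such that every planar convex body $K$ has a number $A(K)\ge0$ with
\[
\bigl|\theta-\theta(t)-A(K)\,t^{-1/2}\bigr|\le Ct^{-1/2-c}\qquad(t\ge1).
\]
The amplitude $A$ is affine invariant and continuous in the Hausdorff metric. It vanishes if and only if $K$ is a parallelogram.
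\end{theorem}
No smoothness or symmetry is assumed. In particular, every regular polygon except the square obeys (\ref{eq:fl}), and so does every square with a positive rounding.

Let $K_r$ be the square $[-1,1]^2$ with its corners rounded by circular arcs of radius $r\in[0,1]$. The rounding parameter $r_0$ of Ref.~\cite{CKA} corresponds to $r=\sqrt2r_0/(1+\sqrt2r_0)$.
\begin{theorem}\label{th:cross}
For every $\gamma>0$, all $r\in[0,1]$, and all $t\ge2$, RSA of $K_r$ satisfies
\[
c\left(\frac{\log t}{t}+\frac{r}{\sqrt t}\right)\le\theta-\theta(t)\le C_\gamma t^\gamma\left(\frac1t+\frac r{\sqrt t}\right).
\]
Moreover, $A(K_r)=r^{1+o(1)}$ as $r\to0$.
\end{theorem}
For $r=t^{-\alpha}$ with $\alpha\ge0$ this gives
\[
\theta-\theta(t)=t^{-\min(1,\,1/2+\alpha)+o(1)}.
\]
The exponent thus changes at $t=r^{-2+o(1)}$, and the apparent transition moves to $r=0$ as the observation time grows. The two terms of the lower bound balance at $r=\log t/\sqrt t$, which is about $0.04$ for $t=10^5$. This has the order of magnitude reported in Ref.~\cite{CKA}, although our constants are not explicit. The remaining subsections prove the two theorems.

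\subsection{Small holes}
\begin{lemma}\label{lem:area}
Fix $\lambda$ and a bounded region $Q$. Outside a negligible event, $u|V_u\cap Q|\le\log^2t$ for all $u>0$, and $f_u\le\lambda+u^{-1/2}\log t$ on $Q$ for all $u\ge\log^2t$.
\end{lemma}
\begin{proof}
The number $\nu_u$ of particles accepted in $Q$ has compensator $I_u=\int_0^u|V_s\cap Q|\,ds$. Hence $\exp[(1-e^{-1})I_u-\nu_u]$ has mean $1$. As $\nu_u$ is bounded, $I_\infty$ has an exponential tail. Since $V_u$ decreases, $u|V_u\cap Q|\le I_\infty$. For the second claim, enlarge $Q$ and note that $f_u(p)=\lambda+\rho$ implies $B(p,\rho)\subset V_u$.
\end{proof}

Let $R(S)=\min_p\max_{y\in S}\|p-y\|$ be the circumradius of a finite set $S$. It is a convex, translation-invariant, positively homogeneous function of the points of $S$. The next lemma shows that a small hole forces some circumradius to be close to $\lambda$. Its proof uses Ekeland's penalization \cite{Ekeland}.

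\begin{lemma}\label{lem:cage}
Let $0<\zeta\le b\le1/2$. Suppose that $f_Y(x)\ge\lambda-\zeta$ and that $f_Y\le\lambda+\zeta$ on $B(x,b)$. Then there are $x'\in B(x,b)$, a set $S\subset Y$ of at most three points, weights $w_y\ge0$ with sum $1$, and unit functionals $\ell_y$ norming $x'-y$, such that
\[
\bigl|\|x'-y\|-\lambda\bigr|\le\zeta\quad(y\in S),\qquad \sum_{y\in S}w_y\ell_y=O(\zeta/b),\qquad R(S)=\lambda+O(\zeta/b).
\]
\end{lemma}
\begin{proof}
Let $x'$ maximize $f_Y(p)-(3\zeta/b)\|p-x\|$ over $B(x,b)$. The values on the boundary are smaller than the value at $x$, so $x'$ is interior. Also $|f_Y(x')-\lambda|\le\zeta$.

Choose $\ell_y$ for the points $y\in Y$ nearest to $x'$. The convex hull of these functionals contains one of norm at most $3\zeta/b$. Otherwise some unit vector $v$ would have $\ell_y(v)>3\zeta/b$ for all of them, and by (\ref{eq:convex}) a small step along $v$ would increase the maximized function. Carath\'eodory's theorem gives $S$ and the weights.

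The center $x'$ shows that $R(S)\le\lambda+\zeta$. Conversely, every $p$ within distance $3$ of $S$ satisfies
\begin{equation}\label{eq:stress}
\max_{y\in S}\|p-y\|\ge\sum_{y\in S}w_y\ell_y(p-y)\ge\lambda-O(\zeta/b).\qedhere
\end{equation}
\end{proof}
We call $(x',S)$ a \emph{cage} at $x$.

By comparison of areas, a ball of radius $9$ holds at most $N=361$ particles. Put $M=10(N+6)$. Given $\sigma=t^\varepsilon$ with $\varepsilon>0$, define
\[
s_j=\sigma^{(3M)^{j-N-1}},\qquad 0\le j\le N+1,
\]
so that $s_{j+1}=s_j^{3M}$ and $s_{N+1}=\sigma$.

\begin{lemma}\label{lem:late}
(i) Outside a negligible event, there is $j\le N$ with $f_{s_j}\le1+s_j^{-M}$ on $B_7$.

(ii) There is $k=k(\varepsilon)$ such that, for every fixed $L$, the probability that more than $k$ particles are accepted in $B_L$ after time $\sigma$ is $O(t^{-2})$.
\end{lemma}
\begin{proof}
(i) In one of the $N+1$ intervals $(s_j,s_{j+1}]$ nothing is accepted in $B_9$. Apply Lemma~\ref{lem:area} at time $s_{j+1}$.

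(ii) Cover $B_L$ by balls $B(p,1)$ with $p\in\mathbb Z^2$. Choose $m$ with $s_0^{-m}\le t^{-2}$. If $k$ is a large multiple of $m$, the event implies that $m$ of these balls, with centers more than $8$ apart, meet $V_\sigma$. By (i) and Lemma~\ref{lem:cage}, each corresponding $B(p,4)$ then contains, for some $j$, a set $S$ of at most three arrivals before $s_j$ with $|R(S)-1|\lesssim s_j^{-M}$.

By homogeneity of $R$, such sets have volume $\lesssim s_j^{-M}$. The last event therefore has probability $\lesssim\sum_js_j^{3-M}\lesssim s_0^{-1}$. It depends only on the arrivals in $B(p,4)$, so the $m$ events are independent.
\end{proof}
By scaling, (ii) holds for every $\lambda\in[1,2]$.

\subsection{Averaging over the particle size}
For a square $q$ and a finite set $Y$, let $U_q(Y,u)$ be the union of those sets $V^\lambda(Y)\cap q$, $\lambda\in[1,2]$, whose area is at most $u^{-1}\log^2t$. These sets are nested, so
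\begin{equation}\label{eq:U}
|U_q(Y,u)|\le u^{-1}\log^2t.
\end{equation}

\begin{proposition}\label{prop:count}
For every $\gamma>0$ there is a random set $\mathcal C$ of at most $t^\gamma$ points, not depending on $\lambda$, with the following property. For each $\lambda\in[1,2]$, with probability $1-O(t^{-2})$, every particle accepted in $B_{10}$ by time $t$ belongs to $\mathcal C$.
\end{proposition}
\begin{proof}
Take $\sigma=t^{\gamma/10}$, take $k$ from Lemma~\ref{lem:late}, and put $L=14+4k$. By the bound on chains, outside a negligible event the packing in $B_L$ at time $\sigma$ is determined, for all $\lambda$, by the $O(\sigma^3)$ arrivals in $B_{C\sigma}\times(0,\sigma]$. It changes only when $\lambda$ crosses a distance between two of these arrivals. It therefore takes $O(\sigma^6)$ values $E$, each of bounded cardinality.

Cover $B_L$ by squares $q$ of side $1/2$. A \emph{history} is one of the sets $E$ followed by at most $k$ arrivals $(y_i,u_i)$, with $\sigma<u_1<u_2<\dots\le t$ and
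\[
y_i\in\bigcup_qU_q(E\cup\{y_1,\dots,y_{i-1}\},u_i).
\]
Given $\Pi$ up to the last time of a history, the number of its one-step extensions is Poisson, with mean $\lesssim\log^3t$ by (\ref{eq:U}). By Mecke's formula, the expected number of histories with more than $\log^4t$ extensions is smaller than every power of $1/t$. Outside a negligible event the histories thus use $O(\sigma^6\log^{4k}t)\le t^\gamma$ points. Let $\mathcal C$ be the set of these points, and put $\mathcal C=\emptyset$ on the negligible events.

Now fix $\lambda$. With probability $1-O(t^{-2})$, one of the $k+1$ annuli $B_{14+4i}\setminus B_{10+4i}$, $0\le i\le k$, receives no particle after $\sigma$. List the particles accepted inside this annulus during $(\sigma,t]$ in order of arrival. When one of them arrives, the available part of its square is determined by $E$ and its predecessors in the list. By Lemma~\ref{lem:area}, the list is a history.
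\end{proof}

Let $\Lambda(\rho)$ be the set of $\lambda$ within $C\rho$ of $R(S)$ for some $S\subset\mathcal C$ with at most three points. Its length is always $\lesssim t^{3\gamma}\rho$. By Lemma~\ref{lem:cage}, with probability $1-O(t^{-2})$ we have, for all $u\le t$ and $0<\rho\le1/2$,
\begin{equation}\label{eq:Lambda}
x\in V_u\cap B_2\ \text{ and }\ f_u\le\lambda+\rho\text{ on }B(x,\tfrac12)\quad\Longrightarrow\quad\lambda\in\Lambda(\rho).
\end{equation}
By Lemma~\ref{lem:area} we may take $\rho=\delta$ when $u\ge t/8$. Averaging over $\lambda$ then gives $\Prob(V_t\cap B_1\ne\emptyset)\lesssim t^{3\gamma}\delta$. To remove the factor $t^{3\gamma}$, we show next that a long-lived hole rarely has a neighbor.

\subsection{Isolation of the last holes}
\begin{proposition}\label{prop:two}
Let $s\ge1$ and $t^{-1/4}\le\zeta\le s^{-M}$. Consider the event that there are $x\in V_t\cap B_1$ and $z$ with
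\[
\zeta^{1/16}\le\|z-x\|\le5,\qquad f_s(z)\ge1-\zeta,\qquad f_s\le1+\zeta\ \text{ on }B(x,4)\cup B(z,1).
\]
For every $\gamma>0$ its probability is $\lesssim t^{-1/2+\gamma}\zeta^{1/100}$.
\end{proposition}
\begin{proof}
By the last estimate we may assume that $\zeta$ is below a small absolute constant. Put $\beta=1/100$ and $\kappa=\zeta^{1/4}$. We bound the average over $\lambda\in[1,2]$ of the probability of the rescaled event. Let $Y\subset Y'$ be the particles accepted by the rescaled times $s$ and $t$. Particles in $Y$ are called \emph{early}, and those in $Y'\setminus Y$ \emph{late}. We assume the conclusions of Lemma~\ref{lem:area} and (\ref{eq:Lambda}).

\emph{Step 1: thin holes.} Let $\lambda+\rho$ be the maximum of $f_{Y'}$ on $B(x,1/2)$. We always have $\lambda\in\Lambda(\delta)$. If $\rho\le\delta\zeta^\beta$, then $\lambda\in\Lambda(\delta\zeta^\beta)$, and this case contributes $\lesssim t^{3\gamma}\delta\zeta^\beta$.

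Suppose that $\rho>\delta\zeta^\beta$. Move $x$ to the maximum point. Let $z$ be whichever of the old $x$ and $z$ is farther from it, so that $\|z-x\|\ge\zeta^{1/16}/2$. For $y\in Y'$ put $h_y=\|x-y\|-\lambda\ge\rho$, and fix $\ell_y$ norming $x-y$. The convex set
\[
P=\{v\in B_{1/2}:h_y+\ell_y(v)\ge0\text{ for all }y\in Y'\}
\]
contains $B_\rho$. By (\ref{eq:convex}), $x+P$ is available, so $|P|\le\delta^2$. By (G1), $P$ lies in a ball of radius $C\delta\zeta^{-\beta}$. Testing points just outside this ball shows that every unit vector $e$ has some $y\in Y'$ with
\begin{equation}\label{eq:fat}
h_y\lesssim\delta\zeta^{-\beta}\le\kappa,\qquad \ell_y(e)\le-\alpha,\qquad\text{where }\alpha=c\zeta^{2\beta}.
\end{equation}

We will deduce that one of four events $\mathcal R_1,\dots,\mathcal R_4$ occurs. They concern arrivals in $B_{20}$ and \emph{do not depend on} $\lambda$. Their total probability will be
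\[
\lesssim s^{N+6}\zeta^{1/6}\log^3t\le\zeta^\beta\log^3t.
\]
Multiplying by the deterministic bound on the length of $\Lambda(\delta)$, and renaming $\gamma$, then proves the proposition.

\emph{Step 2: two holes lie in one channel.} Let $p$ be $z$ or a late particle in $B(x,3\lambda)$. Lemma~\ref{lem:cage} applies to $Y$ at both $x$ and $p$, with accuracy $2\zeta$ and $b=\sqrt\zeta$. Let $(x',S)$ and $(p',S')$ be the cages, and let $w_y$ and $\ell'_y$ be the weights and functionals of the first one. Both circumradii equal $\lambda+O(\sqrt\zeta)$.

Suppose that some $y\in S\setminus S'$ has $w_y\ge\kappa$. Keep all other points fixed. Then $y$ lies in the bounded convex set on which $R(S)\le R(S')+C\sqrt\zeta$. By (\ref{eq:stress}), moving $y$ a distance $\xi$ directly away from $x'$ makes $R(S)\ge\lambda+\kappa\xi-O(\sqrt\zeta)$. Hence $y$ is within $O(\kappa)$ of the boundary of this convex set. Let $\mathcal R_1$ be the event that some arrivals before time $s$ are in this relation. Then $\Prob(\mathcal R_1)\lesssim s^6\kappa$.

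Suppose now that all weights in $S\setminus S'$ are below $\kappa$. Let $e'$ be the unit vector from $x'$ to $p'$. For $y\in S\cap S'$, (\ref{eq:convex}) gives $\ell'_y(e')\lesssim\zeta^{15/16}$. Since $\sum w_y\ell'_y=O(\sqrt\zeta)$, it follows that $\sum w_y|\ell'_y(e')|\lesssim\kappa$.

By (G2), each $\ell'_y$ with $w_y\ge1/8$ is within $O(\kappa)$ of one of two opposite functionals. The other weights total at most $1/4$, so both signs occur. We obtain $y_1,y_2\in S\cap S'$ with $\ell'_{y_1}+\ell'_{y_2}=O(\kappa)$. Therefore
\begin{equation}\label{eq:channel}
\|y_2-y_1\|=2\lambda+O(\kappa),\qquad \|x-y_i\|,\ \|p-y_i\|\le\lambda+O(\kappa).
\end{equation}

Let $\mathcal R_2$ be the event that two different pairs of arrivals before $s$ have lengths that agree to within $C\kappa$. Then $\Prob(\mathcal R_2)\lesssim s^4\kappa$. Outside $\mathcal R_2$, the pair $\{y_1,y_2\}$ is the same for all $p$. Let $\mathcal L$ be the line through its midpoint parallel to the kernel of a functional norming $y_2-y_1$. Applying this functional to $p-y_1$ and $y_2-p$ shows that every $p$, and likewise $x$, is within $O(\kappa)$ of $\mathcal L$.

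\emph{Step 3: two late particles.} Suppose that $B(x,3\lambda)$ contains two late particles. Together with $x$ they are three points near $\mathcal L$ at mutual distances at least $\lambda$. Two of them, $p$ and $\tilde p$, satisfy $\|p-\tilde p\|\ge2\lambda-O(\kappa)$. Put $v=(y_2-y_1)/2\lambda$ and $\tilde v=(p-\tilde p)/2\lambda$. By (\ref{eq:channel}),
\[
\|v\|,\ \|\tilde v\|\ge1-O(\kappa),\qquad \|v\pm\tilde v\|\le1+O(\kappa).
\]
A functional norming one of $v,\tilde v$ is thus $O(\kappa)$ on the other. Hence $D$ is within $O(\kappa)$ of the parallelogram whose sides have midpoints $\pm v,\pm\tilde v$. Any two parallelograms this close to $D$ are within $O(\kappa)$ of each other. So $y_2-y_1$ points within $O(\kappa)$ of one of four directions, which depend only on $D$ and $\kappa$. The event $\mathcal R_3$ that such a pair arrives before $s$ has probability $\lesssim s^2\kappa$.

\emph{Step 4: at most one late particle.} If $B(x,3\lambda)$ contains a late particle, rename it $z$. Choose the unit vector $e$ along $\mathcal L$ so that $z-x=\xi e+O(\kappa)$ with $\xi\gtrsim\zeta^{1/16}$. Apply (\ref{eq:fat}) to $e$ and $-e$. This gives distinct particles $y^+,y^-$ with $\ell_{y^+}(e)\le-\alpha$ and $\ell_{y^-}(e)\ge\alpha$. By (\ref{eq:convex}),
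\begin{equation}\label{eq:free}
\|z-y^-\|\ge\lambda+\alpha\xi-O(\kappa),\qquad\text{and}\quad \alpha\xi\gg\kappa.
\end{equation}
So $y^-$ is none of $y_1,y_2,z$, and in particular it is early.

Put $\lambda_0=\|y_2-y_1\|/2$. The segment $\mathcal L\cap B(y^+,\lambda_0+C\kappa)$ contains a point within $O(\kappa)$ of $x$. By (\ref{eq:convex}), moving this point by $O(\kappa/\alpha)$ in the direction $-e$ takes it out of the segment. Thus $x$ is within $O(\kappa/\alpha)$ of an endpoint, and $y^-$ is within $O(\kappa/\alpha)$ of the boundary of the ball of radius $\lambda_0$ about that endpoint. In other words, $y^-$ lies in a set of area $O(\kappa/\alpha)$ determined by $y_1,y_2,y^+$.

If $y^+$ is early, the expected number of such configurations of arrivals is $\lesssim s^4\kappa/\alpha$. Otherwise $y^+=z$ is late, and (\ref{eq:free}) gives $\|z-y^-\|\ge\lambda+\alpha/2$. Cover $B_{20}$ by squares of side $\alpha/4$. The square $q$ containing $z$ misses the exclusion zone of $y^-$. By Lemma~\ref{lem:area}, $z\in U_q(Y'',u)$, where $u\in[1/4,t]$ is the arrival time of $z$ and $Y''$ is a set of at most $N$ early particles \emph{not containing} $y^-$. In Mecke's formula, integrate first over $y^-$, then over $(z,u)$ using (\ref{eq:U}), and then over the other points. The expected number of such configurations is
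\[
\lesssim s^{N+3}\alpha^{-2}(\kappa/\alpha)\log^3t\lesssim s^{N+3}\zeta^{1/6}\log^3t.
\]
Let $\mathcal R_4$ be the event that a configuration of either kind exists. This completes the proof.
\end{proof}

From now until the end of Sec.~\ref{sec:amplitude}, fix
\[
\sigma=t^{1/(4M)},\qquad\zeta=t^{-1/4},\qquad b=\zeta^{1/16}=t^{-1/64}.
\]
Let $g(x)$ be the maximum of $f_\sigma(p)$ over $b\le\|p-x\|\le5$. Define a smoothed indicator of isolation by setting $\chi(x)=1$ if $g(x)\le1-\zeta$ and $\chi(x)=0$ if $g(x)\ge1$, with linear interpolation in between. We claim that
\begin{equation}\label{eq:iso}
\Prob\bigl(\chi(x)<1\text{ for some }x\in V_t\cap B_1\bigr)\lesssim t^{-1/2-c}.
\end{equation}
Indeed, on this event there is $z$ with $b\le\|z-x\|\le5$ and $f_\sigma(z)>1-\zeta$.

Suppose that $z$ can be chosen with $\|z-x\|\ge1/4$. By Lemma~\ref{lem:late}(i), the event of Proposition~\ref{prop:two} then occurs for one of the pairs $(s_j,s_j^{-M})$.

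Otherwise $V_\sigma\cap B(x,5)\subset B(x,1/4)$. A particle accepted in this set would block $x$, so none is accepted there during $(\sigma,t]$. Lemma~\ref{lem:area} at time $t$ then gives $f_\sigma\le1+\zeta$ on $B(x,4)$, and the event of Proposition~\ref{prop:two} occurs for the pair $(\sigma,\zeta)$.

In both cases the accuracy is at most a fixed negative power of $t$. Taking $\gamma$ small proves (\ref{eq:iso}).

\subsection{Amplitude of Feder's law}\label{sec:amplitude}
Put $\Psi(u)=\E[\chi(0)\mathbf 1\{0\in V_u\}]$. Boundedly many particles are accepted in $B_1$, so Mecke's formula and (\ref{eq:iso}) give
\begin{equation}\label{eq:Psi}
0\le\int_t^\infty[\Phi(u)-\Psi(u)]\,du\lesssim t^{-1/2-c}.
\end{equation}
If $\chi(0)>0$, then $V_\sigma\cap B_5$ equals $H=V_\sigma\cap B_b$. The next arrival in $H$ is accepted and blocks $0$, and nothing else can block $0$. Hence
\[
\Psi(u)=\E\bigl[\chi(0)\mathbf 1\{0\in V_\sigma\}e^{-(u-\sigma)|H|}\bigr].
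\]
We evaluate this for $u\in[t,4t]$, up to an error $O(t^{-3/2-c})$. We may assume that $|H|\le\delta^2$.

Write the particles present at time $\sigma$ as $y_i=(1+h_i)\omega_i$, with $\omega_i\in\partial D$ and $0\le h_1\le h_2\le\dots$. In these coordinates $dy=(1+h)\,dh\,m(d\omega)$, where $m$ is comparable to arc length. Let $\ell_i$ norm $-\omega_i$. By (\ref{eq:convex}), $H$ contains
\[
P=\{v\in B_b:h_i+\ell_i(v)\ge0\text{ for all }i\}.
\]
This set contains half of a ball of radius $\min(h_2,b)$. It also contains a point of norm $\min(h_3,b)$, because two half-planes through $0$ share a ray. So (G1) gives $h_2\min(h_3,b)\lesssim\delta^2$.

Put $\eta=t^{-0.499}$ and $\mu=t^{-0.002}$, and note that $\sigma\le t^{0.0001}$. We discard the following cases in turn. By Mecke's formula, each has probability $O(t^{-3/2-c})$.
\begin{itemize}
\item[(i)] $h_3>\eta$. The probability is $\lesssim\sigma^3\delta^4/\eta+\sigma^2\delta^4/b^2$.
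\item[(ii)] A fourth arrival $y$ before $\sigma$ has $|\|y\|-1|\le b$. The probability is $\lesssim\sigma^4\eta^3b$. In the remaining cases $H$ depends only on $y_1,y_2,y_3$.
\item[(iii)] Some unit vector $v$ has $\ell_i(v)>-\mu$ for $i=1,2,3$. Then $P$ contains a point of norm $\min(b,h_1/\mu)$, so $h_1h_2\lesssim\mu\delta^2$ or $h_2\lesssim\delta^2/b$. The probability is $\lesssim\sigma^3\eta(\mu\delta^2\log t+\delta^4/b^2)$.
\item[(iv)] The normal to $\partial D$ turns by more than $\sqrt b$ within distance $Cb$ of one of $\omega_1,\omega_2,\omega_3$. The total turning is $2\pi$, so the probability is $\lesssim\sigma^3\eta^3\sqrt b$.
\item[(v)] $|\|\omega_i-\omega_j\|-1|\le2\eta$ for some $i<j\le3$. The probability is $\lesssim\sigma^3\eta^4$.
\end{itemize}
To justify (v), let $\ell$ norm $\omega_i-\omega_j$. Since $\ell(\omega_i)-\ell(\omega_j)$ is close to $1$, one of the two terms, say the first, has modulus at most $2/3$. By (G2), $\ell$ is monotone along $\partial D$ with slope $\gtrsim1$ while $|\ell|\le5/6$. Moving $\omega_i$ by an arc length $\xi\le c$ in the direction of increasing $\ell$ therefore increases $\|\omega_i-\omega_j\|$ by $\gtrsim\xi$. For fixed $\omega_j$, such points $\omega_i$ are covered by $O(1)$ arcs of length $O(\eta)$.

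Call $\omega=(\omega_1,\omega_2,\omega_3)$ \emph{regular} if it avoids (iii)--(v). For three positions $y=(y_1,y_2,y_3)$ define
\[
p(y)=\int_{[0,\sigma]^3}\E\bigl[\chi(0)\mathbf 1\{\text{all three are accepted and }0\in V_\sigma\}\bigr]\,du_1\,du_2\,du_3,
\]
where the points $(y_i,u_i)$ are added to $\Pi$. Mecke's formula gives
\[
\Psi(u)=\frac16\int_{\rm regular}m^3(d\omega)\int_{[0,\eta]^3}p(y)\,e^{-(u-\sigma)|H|}\prod_i(1+h_i)\,dh+O(t^{-3/2-c}).
\]
Replacing $y$ by $\omega$ changes no overlap among the three points, by (v). It changes an overlap with another arrival with probability $O(\sigma\eta)$. If no overlap changes, the same arrivals are accepted and $\chi(0)$ changes by at most $\eta/\zeta$. Thus $p(y)=p(\omega)+O(\sigma^4\eta/\zeta)$.

Next, compare $H$ with the triangle $T(h)=\{v:h_i+\ell_i(v)\ge0,\ i\le3\}$. By (iv),
\[
\|v-y_i\|\le1+h_i+\ell_i(v)+C\sqrt b\,\|v\|\qquad(v\in B_b).
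\]
Since $\sqrt b\ll\mu$, (iii) shows that $H$ and $T(h)$ lie in $B_{2\eta/\mu}\subset B_b$. Consequently
\[
T(h)\subset H\subset T\bigl(h+(\nu,\nu,\nu)\bigr),\qquad\nu=C\sqrt b\,\eta/\mu.
\]
Replacing $|H|$ by $|T(h)|$ therefore changes $\int e^{-(u-\sigma)|H|}dh$ by $O(\nu\eta^2)$. By (G1), $|T(h)|$ is at least a constant times the product of the two largest $h_i$. Extending the integral to all $h_i\ge0$ thus changes it by $O(t^{-2}/\eta)$. These errors remain $O(t^{-3/2-c})$ after multiplication by $p\le\sigma^3$.

Put $\Delta_1=|\det(\ell_2,\ell_3)|$ and define $\Delta_2,\Delta_3$ cyclically. Then
\[
|T(h)|=\frac{(\Delta_1h_1+\Delta_2h_2+\Delta_3h_3)^2}{2\Delta_1\Delta_2\Delta_3},\qquad
\int_{\mathbb R_+^3}e^{-u|T(h)|}\,dh=\frac{\sqrt{2\pi\Delta_1\Delta_2\Delta_3}}{4}\,u^{-3/2}.
\]
We conclude that $\Psi(u)=a_tu^{-3/2}+O(t^{-3/2-c})$ on $[t,4t]$, where
\begin{equation}\label{eq:amp}
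a_t=\frac{\sqrt{2\pi}}{24}\int_{\rm regular}\sqrt{\Delta_1\Delta_2\Delta_3}\;p(\omega)\,m^3(d\omega).
\end{equation}
Together with (\ref{eq:Psi}) this gives
\[
n(u')-n(u)=2a_t\bigl(u^{-1/2}-u'^{-1/2}\bigr)+O(t^{-1/2-c})\qquad(t\le u\le u'\le4t).
\]
For $t\le t'\le2t$, both $a_t$ and $a_{t'}$ describe the increment over $[2t,4t]$, so $|a_t-a_{t'}|\lesssim t^{-c}$. Hence $a_t=a+O(t^{-c})$ for some $a\in[0,C]$. Summing over dyadic intervals proves the expansion in Theorem~\ref{th:feder}, with $A=2|K|^{3/2}a$.

The amplitude is affine invariant because $\theta(t)$ is. For fixed $t$, the quantity $\theta(t)$ is continuous in $K$: finitely many arrivals decide whether $0$ is available, and almost surely no relevant distance equals $1$. Since $A=2\sqrt t\,[\theta(4t)-\theta(t)]+O(t^{-c})$ uniformly in $K$, the amplitude is continuous.

\subsection{Uniqueness of the parallelogram}\label{sec:positive}
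If $0\in V_1$ and nothing arrives in $V_1\cap D$ during $(1,t]$, then $0\in V_t$. Let $G$ be a set of configurations of $k$ nonoverlapping particles in $B_2$, each of which leaves $0$ available and leaves an available area $O(1/t)$ in $D$. The arrivals in $B_4\times(0,1]$ form exactly one such configuration with probability $\gtrsim\operatorname{vol}(G)$, and they are then all accepted. Thus
\begin{equation}\label{eq:lower}
\Phi(t)\gtrsim\operatorname{vol}(G),
\end{equation}
with a constant depending on $k$.

Suppose that $K$ is not a parallelogram. The outer normals of $D$ are those of $K$ and $-K$, so $D$ is not a parallelogram either. Call $\omega\in\partial D$ \emph{smooth} if it has a unique norming functional. Smooth points are dense in $\partial D$.

\begin{lemma}\label{lem:triple}
There are smooth points $\omega_1,\omega_2,\omega_3$ at mutual distances greater than $1$ whose norming functionals $\nu_1,\nu_2,\nu_3$ have $0$ in the interior of their convex hull.
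\end{lemma}
\begin{proof}
Fix a smooth $\omega_1$ and put $F=D\cap\{\nu_1=1\}$. We claim that some smooth $\omega_2$ has $\nu_1(\omega_2)<0$ and $\nu_2\ne-\nu_1$, and is such that the point $p$ with $\nu_1(p)=\nu_2(p)=1$ lies outside $D$. If not, every smooth point with $\nu_1<0$ lies on $-F$ or on a segment of $\partial D$ that shares an endpoint with $F$. Then $\partial D$ consists of $F$, $-F$, and two segments, so $D$ is a parallelogram.

The point $\omega=-p/\|p\|$ has $\nu_1(\omega)=\nu_2(\omega)\in(-1,0)$. Any functional norming it has the form $-\alpha_1\nu_1-\alpha_2\nu_2$ with $\alpha_1+\alpha_2>1$. If $\alpha_2\le0$, its value at $-\omega_1$ would be at least $\alpha_1+\alpha_2>1$, which is impossible. So $\alpha_2>0$, and likewise $\alpha_1>0$. All these signs persist for a smooth $\omega_3$ close to $\omega$. Finally, $\|\omega_i-\omega_j\|\ge1-\nu_i(\omega_j)>1$ for $i<j$.
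\end{proof}

Extend this triple to a maximal set $\omega_1,\dots,\omega_k\in\partial D$ with mutual distances at least $1$. By maximality and compactness there is $b>0$ such that every $p\in\partial D$ is within $1-b$ of some $\omega_j$. By convexity, $\|\xi p-\omega_j\|\le1-b\xi$ for $0\le\xi\le1$. Hence particles placed within $2g$ of the points $\omega_j$ block all of $D\setminus B_{2g/b}$.

For $j\ge4$ replace $\omega_j$ by $(1+g)\omega_j$, with $g>0$ small. The distances among these points now exceed $1$. For $i\le3$, the convex function $\xi\mapsto\|\xi\omega_j-\omega_i\|$ equals $1$ at $\xi=0$ and is at least $1$ at $\xi=1$. It therefore exceeds $1$ at $\xi=1+g$, unless it is constant on $[0,1+g]$, in which case $\nu_i(\omega_j)=0$. This can happen for at most one $i$. A further small shift of the $j$th point in the direction $-\omega_i$ makes that inequality strict as well. All mutual distances now exceed $1$, and the additional points lie outside $D$. Both properties survive small displacements.

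Choose $\mu>0$ with $\max_i\nu_i(v)\ge2\mu\|v\|$ for all $v$. By smoothness, for $i\le3$, $y_i$ near $\omega_i$, and $v$ near $0$,
\[
\|y_i-v\|\le\|y_i\|-\nu_i(v)+\mu\|v\|.
\]
Take $g$ so small that this applies on $B_{2g/b}$. If $1\le\|y_i\|\le1+t^{-1/2}$ for $i\le3$, the available part of $D$ then lies in the ball of radius $t^{-1/2}/\mu$. These configurations have volume $\gtrsim t^{-3/2}$, so (\ref{eq:lower}) gives $A(K)>0$.

For parallelograms, $A=0$ follows from the upper bound below with $r=0$. This will complete the proof of Theorem~\ref{th:feder}.

\subsection{Rounded squares}
After scaling, $D=K_r$. For $r\ge1/16$, Theorem~\ref{th:cross} follows from the expansion above, because $A(K_r)$ is continuous and positive on this compact range. We therefore assume that $r<1/16$.

\emph{Lower bound.} We apply (\ref{eq:lower}) twice. In both constructions $0\le h_i\le1/20$, and the coordinates written as $\pm\frac12$ or $-\frac65$ may vary by $1/20$. First, place particles at
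\[
(1+h_1,\tfrac12),\quad(-\tfrac12,1+h_2),\quad(-1-h_3,-\tfrac12),\quad(\tfrac12,-1-h_4).
\]
They do not overlap, and each rounded corner of an exclusion zone that falls in $D$ is covered by another zone. Only $[-h_3,h_1]\times[-h_4,h_2]$ remains available in $D$. The set on which $(h_1+h_3)(h_2+h_4)\le1/t$ has volume $\gtrsim t^{-2}\log t$. So $\Phi(t)\gtrsim t^{-2}\log t$.

Second, for $r>0$ and $t\ge400r^{-2}$, take $h_i\le t^{-1/2}$ and place particles at
\[
(-1-h_1,\tfrac12),\quad(\tfrac12,-1-h_2),\quad(-\tfrac65,-\tfrac65),\quad(1+h_3)\omega,
\]
where $\omega=(1-r,1-r)+r(\cos\phi,\sin\phi)$ and $\pi/6\le\phi\le\pi/3$. The first three block all of $D$ outside the quadrant with corner $(-h_1,-h_2)$. The fourth blocks this quadrant up to a circular arc that passes within $O(t^{-1/2})$ of $0$, with normal direction $\phi$ there. The remaining area is $O(1/t)$. The allowed points $\omega$ fill an arc of length $\pi r/6$, so $\Phi(t)\gtrsim rt^{-3/2}$. For $t<400r^{-2}$ this already follows from the first bound. Integrating over time gives the lower bound.

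\emph{Upper bound.} We have $n(\infty)-n(t)\lesssim\Prob(V_t\cap B_1\ne\emptyset)$. We now stretch the two axes separately, by factors $(\lambda_1,\lambda_2)=(\lambda,\lambda\tau)$ with $\lambda,\tau\in[1,2]$. By affine invariance it suffices to bound the average probability of the stretched event, which takes place at a time between $t/8$ and $t$.

Let $V(Y)$ be the available set for the stretched rounded zones. Let $W^{\lambda_1,\lambda_2}(Y)$ be the available set for rectangular zones with half-sides $\lambda_1,\lambda_2$. Writing $y^{(i)}$ for coordinates, we have
\begin{equation}\label{eq:product}
W^{\lambda_1,\lambda_2}(Y)=\bigcup_{I\subset Y}J^{(1)}_I(\lambda_1)\times J^{(2)}_{Y\setminus I}(\lambda_2),\qquad
J^{(i)}_I(\lambda)=\{\xi:|\xi-y^{(i)}|\ge\lambda\text{ for all }y\in I\}.
\end{equation}
Let $Y$ have bounded cardinality, and let $q$ be a square of side $1/2$. Define $\widetilde U_q(Y,u)$ as the union, over all half-sides, of those sets $W(Y)\cap q$ whose area is at most $v=2u^{-1}\log^2t$. For $u\le t$,
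\begin{equation}\label{eq:Utilde}
|\widetilde U_q(Y,u)|\lesssim u^{-1}\log^3t.
\end{equation}
To see this, fix $I$ in (\ref{eq:product}) and restrict both factors to the sides of $q$. Group the products by the length of the first factor, into $O(\log t)$ dyadic classes and one class of lengths below $v$. Each factor runs through a nested family, so the union within each class has area $O(v)$.

Let $d_i(Y)$ be the smaller of $1$ and the distance from $2\lambda_i$ to the set of numbers $|y^{(i)}-y'^{(i)}|$ with $y,y'\in Y$. Call $(\lambda_1,\lambda_2)$ \emph{exceptional for} $Y$ if $d_1,d_2\le8r$. The exceptional pairs fill $O(1)$ boxes of side $O(r)$.

Suppose that the pair is not exceptional, say $d_1>8r$. Put $W=W^{\lambda_1,\lambda_2}(Y)$ and $W'=W^{(1-r)\lambda_1,\lambda_2}(Y)$. Then $W\subset V(Y)\subset W'$. A bounded interval in a horizontal section of $W'$ has length $l+2r\lambda_1\ge0$, where $l$ is a coordinate difference minus $2\lambda_1$. Since $|l|\ge d_1>2r\lambda_1$, we must have $l\ge d_1$. Passing from $W'$ to $W$ therefore moves its ends by at most $1/4$ and keeps at least half of its length. Hence
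\begin{equation}\label{eq:compare}
|W'\cap q|\le2|V(Y)\cap q^+|,
\end{equation}
where $q^+$ is $q$ enlarged by $1$ on each side. Applying the same observation to the factors in (\ref{eq:product}) gives
\begin{equation}\label{eq:rect}
x\in V(Y)\quad\Longrightarrow\quad|V(Y)\cap(x+[-2,2]^2)|\ge d_1d_2.
\end{equation}

We now repeat the proof of Proposition~\ref{prop:count} with $\sigma=t^{\gamma/20}$, with $\widetilde U_q$ in place of $U_q$, and with wider annuli. Consider the $O(\sigma^3)$ arrivals that determine the packing at time $\sigma$. Rounded and rectangular zones give the same overlaps among them unless some difference lies in a corner of the zone. This excludes $O(\sigma^6)$ boxes of side $O(r)$ in the parameter plane. For all other parameters, the packing at time $\sigma$ is determined by the positions of $\lambda_1$ and $\lambda_2$ among the coordinate differences, so it takes $O(\sigma^{12})$ values. By (\ref{eq:Utilde}), outside a negligible event there are at most $t^\gamma$ histories.

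Let $\mathcal B$ consist of the excluded boxes and the exceptional boxes of all histories. It is a union of $O(t^\gamma)$ boxes of side $O(r)$. We bound the parameters outside and inside $\mathcal B$ separately. For each fixed parameter we discard an event of probability $O(t^{-2})$, as before.

For parameters outside $\mathcal B$, Lemma~\ref{lem:area} and (\ref{eq:compare}) show by induction that the particles accepted inside the empty annulus after $\sigma$ form a history. If a hole survives, (\ref{eq:rect}) and Lemma~\ref{lem:area} force $d_1d_2\lesssim t^{-1}\log^2t$ for that history. For each history, this condition holds on a parameter set of area $\lesssim t^{-1}\log^3t$. The total contribution is $\lesssim t^{\gamma-1}\log^3t$.

The values of $\tau$ that occur in $\mathcal B$ have total length $\lesssim t^\gamma r$. For each fixed $\tau$, apply (\ref{eq:Lambda}) to the norm stretched by $\tau$, which still satisfies our normalization. A surviving hole confines $\lambda$ to a set of length $\lesssim t^{3\gamma}\delta$. Both bounds on lengths are deterministic, so this case contributes $\lesssim t^{4\gamma}r\delta$. Renaming $\gamma$ proves the upper bound.

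Finally, the lower bound gives $A(K_r)\ge cr$. Let $c$ now be the exponent in Theorem~\ref{th:feder}, and take $t=r^{-\max(2,1/c)}$. The expansion and the upper bound give $A(K_r)\lesssim t^\gamma r$ for every $\gamma>0$. Hence $A(K_r)=r^{1+o(1)}$, which completes the proof of Theorem~\ref{th:cross}.

\section{Conclusions}
Every aligned convex shape in the plane other than a parallelogram approaches saturation according to Feder's law with exponent $1/2$. The leading term comes from isolated triangular holes, and its amplitude is determined by the limit of (\ref{eq:amp}). Such holes need three different boundary directions, and only a parallelogram has fewer. This explains the special role of the square found in Ref.~\cite{CKA}.

For rounded squares the asymptotic exponent jumps at $r=0$, while the amplitude vanishes continuously as $r^{1+o(1)}$. The exponent of the square persists up to times $r^{-2+o(1)}$, so a simulation that ends at time $t$ can detect only roundings larger than $t^{-1/2+o(1)}$.

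Our estimates have two limitations. The exponent $c$ in Theorem~\ref{th:feder} is very small and certainly not optimal. The upper bound in Theorem~\ref{th:cross} loses a factor $t^\gamma$, so the logarithm in (\ref{eq:log}) is established here only as a lower bound.

\begin{thebibliography}{99}
\bibitem{Evans} J.~W. Evans, Rev. Mod. Phys. \textbf{65}, 1281 (1993).
\bibitem{Feder} J. Feder, J. Theor. Biol. \textbf{87}, 237 (1980).
\bibitem{Pomeau} Y. Pomeau, J. Phys. A \textbf{13}, L193 (1980).
\bibitem{Swendsen} R.~H. Swendsen, Phys. Rev. A \textbf{24}, 504 (1981).
\bibitem{Hinrichsen} E.~L. Hinrichsen, J. Feder, and T. J{\o}ssang, J. Stat. Phys. \textbf{44}, 793 (1986).
\bibitem{Brosilow} B.~J. Brosilow, R.~M. Ziff, and R.~D. Vigil, Phys. Rev. A \textbf{43}, 631 (1991).
\bibitem{Penrose} M.~D. Penrose, Commun. Math. Phys. \textbf{218}, 153 (2001).
\bibitem{PY} M.~D. Penrose and J.~E. Yukich, Ann. Appl. Probab. \textbf{12}, 272 (2002).
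\bibitem{SPY} T. Schreiber, M.~D. Penrose, and J.~E. Yukich, Commun. Math. Phys. \textbf{272}, 167 (2007).
\bibitem{Gromenko} O. Gromenko and V. Privman, Phys. Rev. E \textbf{79}, 042103 (2009).
\bibitem{Aleksic} B.~N. Aleksi\'c, N.~M. \v{S}vraki\'c, and M. Beli\'c, arXiv:1305.6120.
\bibitem{Moud} A. Abbasi Moud, arXiv:2606.21812.
\bibitem{CKA} M. Cie\'sla, P. Kubala, and A. Abbasi Moud, Phys. Rev. E \textbf{107}, 054904 (2023), arXiv:2304.14149.
\bibitem{Baule} A. Baule, Phys. Rev. Lett. \textbf{119}, 028003 (2017).
\bibitem{Beermann} M. Beermann, C. Redenbach, and C. Th\"ale, arXiv:1211.5488.
\bibitem{Bonnet} G. Bonnet, arXiv:1702.01964.
\bibitem{Nagy} B. Sz.-Nagy, Acta Sci. Math. (Szeged) \textbf{15}, 169 (1954).
\bibitem{Schneider} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed. (Cambridge University Press, 2014).
\bibitem{LP} G. Last and M. Penrose, \emph{Lectures on the Poisson Process} (Cambridge University Press, 2017).
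\bibitem{Ekeland} I. Ekeland, J. Math. Anal. Appl. \textbf{47}, 324 (1974).
\end{thebibliography}
\end{document}
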